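# One pair of crossings: a short proof of Niu's theorem on 4-dimensional 1-handlebodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niu extended the Budney–Gabai invariant $W_3$ to $\natural_m S^1\times D^3$. He showed that for $m=2$ it detects infinitely many barbell diffeomorphisms that are linearly independent modulo the diffeomorphisms of the two summands. We give a short, self-contained proof. It rests on a count of pairs of crossings in two-parameter families of paths. For the barbells in question the count has exactly one term. The same count also proves the independence theorems of Budney–Gabai and Niu for $S^1\times D^3$.

## 1. Introduction

Let $X=\natural_m S^1\times D^3$ and $\mathcal M_m=\pi_0\mathrm{Diff}(X,\partial)$. Let $C_n'[X]$ be the compactified configuration space of $n$ points with unit tangent vectors. We need only its homotopy type, which is that of $\mathrm{Conf}_n(\operatorname{int}X)\times(S^3)^n$.

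There are four facet maps $C_2'[X]\to C_3'[X]$. They double a point in the direction of its vector, or add a new first or last point at the boundary. Let $R\subset\pi_5C_3'[X]\otimes\mathbb Q$ be the span of their images.

An *unknotted barbell* consists of two 2-spheres $S_1,S_2$ (the *cuffs*), bounding disjoint small 3-balls, and an arc from $S_1$ to $S_2$ (the *bar*). It determines an element of $\mathcal M_m$. We describe the bar by a word. The letters $t,u$ record trips round the 1-handles, and $\nu_i$ records a piercing of the ball bounded by $S_i$. In [N1], $\nu_1,\nu_2$ are called $\nu_B,\nu_R$.

**Theorem 1.**

(a) *For every $m\ge1$, each properly embedded 3-ball $\Delta\subset X$ determines, by scanning and three-point evaluation, a homomorphism*
$$W_3=(W_3)_m\colon\mathcal M_m\to(\pi_5C_3'[X]\otimes\mathbb Q)/R .$$

(b) *Let $m=2$ and let $\Delta$ be the ball separating the two summands. For $a,b\ge1$, let $\beta_{a,b}$ be the barbell diffeomorphism with word $t^a\nu_1t\nu_2u^b$. Then $W_3$ vanishes on the image of $\mathcal M_1^2$, and the elements $W_3(\beta_{a,b})$ are linearly independent. Hence the $\beta_{a,b}$ are linearly independent in $\mathcal M_2/\mathcal M_1^2$.*

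(c) *The separating balls $\beta_{a,b}(\Delta)$ are pairwise non-isotopic relative to their common boundary, even topologically.*

This contains Theorem A and Corollary B of Niu [N1], with the same invariant. His barbells are the $\beta_{1,b}$. Section 6 proves his Theorem C as well.

**Previous work.** Budney–Gabai [BG1] and Watanabe [Wa] proved that $\mathcal M_1$ has infinite rank. Budney and Gabai introduced barbells, scanning and $W_3$. They computed $W_3$ first by a calculus of two-parameter families [BG1] and then by linking numbers [BG2]. Lin, Xie and Zhang [LXZ] extended $W_3$ to other 4-manifolds using a tower of fibrations.

Niu's proof [N1] sorts the intersections of the bar with $\Delta$ into five types and computes six families of linking numbers for each type, using CAT(0) geometry in the universal cover. A check of independence modulo the relations appears in [N2].

Knotted separating balls can also be obtained from Tatsuoka's splitting spheres [T], whose existence Kim, Nahm and Tatsuoka reproved by a short argument [KNT]. These arguments take the Budney–Gabai computation as input, and they do not give (b).

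**What is new.** The contribution is the proof, which has three steps.

1. In homology, the scan of a barbell is a sum of explicit tori of paths (§2).
2. A certain count of pairs of crossings is a homology invariant (§3). For $\beta_{a,b}$ it has one term (§4).
3. The count vanishes whenever $W_3$ does (§5).

We need no linking-number diagrams, no CAT(0) geometry, no presentation of $\pi_5C_3'[X]$ or of $R$, and no earlier non-triviality theorem. Apart from basic topology, we use Samelson's formula and the normalization theorem for cosimplicial vector spaces, both stated below. Niu's formulas for the full value of $W_3$ on arbitrary unknotted barbells are neither used nor reproved.

Several ideas are borrowed. The count is modelled on the Gauss diagram formulas of Polyak and Viro [PV]. Forbidding collisions only between different sheets of the universal cover is an idea from [BG2], and §2 of that paper also analyses the scanned cross-section of a barbell. The tower in §5 follows [Si] and [LXZ].

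## 2. Scanning a barbell

Write $X=H\times I\subset\mathbb R^4$, where $H\subset\mathbb R^3$ is a handlebody and $I=[0,1]$. A point has a *shadow* $h\in H$ and a *height* $z\in I$. Diffeomorphisms and isotopies are taken to be the identity on a collar $U$ of $\partial X$. Any of them can be squeezed into the upper or the lower half of $X$, so $\mathcal M_m$ is abelian.

Fix a vertical arc $\gamma_0=\{h_0\}\times I\subset U$ with $h_0\in\operatorname{int}H$. Let $E$ be its component in the space of properly embedded arcs that agree with $\gamma_0$ near their ends.

Given $\Delta$, choose the product structure on $X$ so that $\gamma_0$ runs in $\Delta$, parallel to an arc of $\partial\Delta$. Sweep $\Delta$ by a disc of arcs $\gamma_w\in E$, $w\in D^2$, covering $\Delta\setminus U$ once. The arcs with $w\in\partial D^2$ lie in $U$ and include $\gamma_0$. For a diffeomorphism $f$, the discs $(f\gamma_w)$ and $(\gamma_w)$ have the same boundary. Together they form the *scan*
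$$\mathrm{sc}(f)\in\pi_2E .$$

The scan is a homomorphism. Indeed, $\mathrm{sc}(fg)=\mathrm{sc}(f)+f_*\mathrm{sc}(g)$. The map $f_*$ is the identity on $\pi_2E$, because we can squeeze $f$ into the upper half of $X$ and deform any sphere of arcs to agree with $\gamma_0$ there.

**A larger space of paths.** From now on we discard the side boundary $\partial H\times I$, which our arcs never touch. Let $\widetilde X=\widetilde H\times I$ be the universal cover, with deck group $\pi$. Let $x_-$ and $x_+$ be the bottom and top of a fixed lift of $\gamma_0$. Put
$$P=\{\text{paths }\gamma\text{ in }\widetilde X\text{ from }x_-\text{ to }x_+\ :\ \gamma(I)\cap g\gamma(I)=\emptyset\text{ for all }g\in\pi\setminus1\}.$$
Lifting gives a map $E\to P$. Paths in $P$ need not be embedded. If $N\subset X$ is a simply connected complex containing $\gamma_0$, then *every* path in $N$ with the endpoints of $\gamma_0$ lifts to an element of $P$.

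**The barbell map.** A thickened barbell $\mathcal B\cong S^2\times D^2\,\natural\,S^2\times D^2$ is the exterior of two standard arcs $\alpha_1,\alpha_2\subset D^4$, whose meridians are $S_1,S_2$. Spinning $\alpha_1$ once around $S_2$ and extending the isotopy gives the barbell map $\beta\in\mathrm{Diff}(\mathcal B,\partial)$. It is extended to $X$ by the identity.

**Lemma 2.** *Let $\Delta'\subset\mathcal B$ be a 3-ball cross-section of the bar. The 3-sphere $\beta\Delta'\cup-\Delta'$ represents the Whitehead product $\pm[S_1,S_2]\in\pi_3\mathcal B$.*

*Proof.* Let $\mathcal B_1\cong S^2\times D^2$ be the side of $\Delta'$ containing $S_1$. Let $F=\mathrm{pt}\times D^2$ be a cocore missing $\Delta'$. It is a disc joining $\alpha_1$ to $\partial D^4$.

We claim that $\beta F\cup-F=\pm S_2$ in $\pi_2\mathcal B=H_2\mathcal B$. If we fill in $\alpha_1$, the isotopy shows that this sphere is homologous to the one swept out by $\alpha_1$. So the coefficient of $S_2$ is $\pm1$. If we fill in $\alpha_2$, the spinning loop contracts and $\beta$ becomes isotopic to the identity. So the coefficient of $S_1$ is $0$.

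Glue two copies of $\mathcal B_1$ along $\partial\mathcal B_1\setminus\operatorname{int}\Delta'$. The result is $S^2\times S^2$ minus an open ball, and its boundary represents the Whitehead product of the two factors. Map it to $\mathcal B$ by $\beta$ on one copy and by the inclusion on the other. The factors go to $S_1$ and $\beta F\cup-F$, and the boundary goes to $\beta\Delta'\cup-\Delta'$. ∎

Now let $\Delta=D\times I$ for a disc $D\subset H$. Suppose that $\Delta$ misses the cuffs and meets the bar transversely, in points $y$ with distinct shadows and with signs $\epsilon_y$. Join each $y$ to the midpoint $*$ of $\gamma_0$ by an arc in $\Delta$ whose shadow is embedded and avoids the shadows of the other points.

The *lasso* $L_i^y$ is the following circle of loops based at $*$. The loop with parameter $\theta\in S^1$ runs to $y$, follows the bar to $S_i$, goes round a loop $\ell_i(\theta)$ in $S_i$, and returns the same way. The loops $\ell_i(\theta)$ are based at the end of the bar and sweep out the rest of $S_i$ diffeomorphically.

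Inserting first $L_1^y$ and then $L_2^y$ into $\gamma_0$ at $*$ gives a torus $L_1^yL_2^y$ in $P$. The other order gives a torus $L_2^yL_1^y$.

**Proposition 3.** *In $H_2(P)$ we have $\ \mathrm{sc}(\beta)=\pm\sum_y\epsilon_y\,(L_1^yL_2^y+L_2^yL_1^y)$.*

*Proof.* Take $\mathcal B$ thin, so that it meets $\Delta$ in small cross-sections $\Delta_y$. Take the arcs $\gamma_w$ vertical outside $U$. Then $\beta\gamma_w=\gamma_w$ outside disjoint discs of parameters, one for each $y$. So $\mathrm{sc}(\beta)$ is homologous to a sum of spheres, one for each $y$.

Let $N_y$ be the union of $\mathcal B$ with the complement in $\Delta$ of small neighbourhoods of the other cross-sections. It is simply connected. The sphere for $y$ consists of paths in $N_y$, so it defines an element of $\pi_2\Omega N_y=\pi_3N_y$. This element is $\beta\Delta_y\cup-\Delta_y=\pm\epsilon_y[S_1,S_2]$. The sign $\pm$ is independent of $y$, since all cross-sections are isotopic.

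Samelson's formula [Sa] says that, for $S_1,S_2\in\pi_2N$ with adjoints $L_1,L_2\in\pi_1\Omega N$, the adjoint of $[S_1,S_2]$ has Hurewicz image $\pm(L_1L_2+L_2L_1)$ in the Pontryagin ring $H_*(\Omega N)$. Apply this to $N_y$ and map $\Omega N_y$ to $P$. ∎

## 3. Counting pairs of crossings

Let $\Sigma_n=\{0\le s_1\le\dots\le s_n\le1\}$. With the conventions $x_0=x_-$ and $x_{n+1}=x_+$, put
$$K_n=\{(x_1,\dots,x_n)\in\widetilde X^n:\ x_i\ne gx_j\text{ for all }0\le i,j\le n+1\text{ and }g\ne1\}.$$
For $0\le i\le n+1$, the *coface* $d^i\colon K_n\to K_{n+1}$ repeats $x_i$. The same rule, with $s_0=0$ and $s_{n+1}=1$, gives the facets $d^i\colon\Sigma_n\to\Sigma_{n+1}$.

Let $T_n(K)$ be the space of sequences of maps $f_k\colon\Sigma_k\to K_k$, $0\le k\le n$, that commute with all $d^i$. A path $\gamma\in P$ gives such a sequence, namely $f_k(s)=(\gamma(s_1),\dots,\gamma(s_k))$. We define the count on $T_4(K)$, rather than only on $P$, for use in §5.

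Write $x_i=(\bar x_i,z_i)\in\widetilde H\times I$. Let $h_i\in\mathbb R^3$ be the shadow of $x_i$, and let $\sigma_{ij}=\operatorname{sign}(z_i-z_j)$. On $K_n$, an equation $\bar x_i=g\bar x_j$ with $g\ne1$ forces $z_i\neq z_j$. So $\sigma_{ij}=\pm1$ is locally constant on its solution set.

Fix distinct elements $g_r\in\pi\setminus1$, indexed by $r\in\mathbb Z$ or by $r\in\mathbb Z/2$, such that
$$g_rg_{r+1}=c\quad\text{for all }r,\text{ with }c\ne1\text{ fixed}.\tag{1}$$
Define submanifolds $A_r,B_r\subset K_4$ and $Y_r\subset K_3$ of codimension 6 as follows.

| | equations | inequalities | cooriented by |
|---|---|---|---|
| $A_r$ | $\bar x_1=g_r\bar x_2,\ \ \bar x_3=g_{r+1}\bar x_4$ | $z_1>z_2,\ z_3>z_4$ | $(h_1-h_2,\ h_3-h_4)$ |
| $B_r$ | $\bar x_1=c\,\bar x_4,\ \ \bar x_2=g_{r+1}\bar x_3$ | $z_1>z_4$ | $(h_1-h_4,\ h_2-h_3)$ |
| $Y_r$ | $\bar x_1=g_r\bar x_2,\ \ \bar x_2=g_{r+1}\bar x_3$ | $z_1>z_3$ | $(h_1-h_2,\ h_2-h_3)$ |

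They are closed subsets. A compact set meets only finitely many of them, because the $g_r$ are distinct. Form the weighted sum
$$Z=\sum_r(-1)^r\left(A_r+\tfrac12\sigma_{23}B_r\right).$$

**Lemma 4.** *Each pullback $(d^i)^*Z$ is supported on $\bigcup_r Y_r$, and $\sum_{i=0}^4(-1)^i(d^i)^*Z=0$. The $Y_r$ miss the images of all cofaces $K_2\to K_3$.*

*Proof.* The inequalities fail if the first point has height $0$ or the last has height $1$. An equation $\bar x_i=g\bar x_{i+1}$ with $g\neq1$ fails if $x_i=x_{i+1}$. This proves the last assertion. It also shows that only $d^2$ meets $A_r$, and only $d^1$ and $d^3$ meet $B_r$.

On $K_3$ put $\xi=h_1-h_2$ and $\eta=h_2-h_3$. By (1), the three preimages are as follows.

- The preimage $(d^1)^{-1}B_r$ is $Y_{r+1}$, cooriented by $(\xi+\eta,\xi)$. This is the opposite coorientation, since $3$ is odd. The weight $\sigma_{23}$ becomes $\sigma_{12}$.
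- The preimage $(d^3)^{-1}B_r$ is $Y_r$, cooriented by $(\xi+\eta,\eta)$. This is the given coorientation. The weight remains $\sigma_{23}$.
- The preimage $(d^2)^{-1}A_r$ is the part of $Y_r$ where $z_1>z_2>z_3$, with the given coorientation. Since $z_1>z_3$ on $Y_r$, this part has indicator function $\frac12(\sigma_{12}+\sigma_{23})$.

Therefore
$$(d^1)^*Z=\sum_r(-1)^r\tfrac12\sigma_{12}Y_r,\qquad(d^3)^*Z=\sum_r(-1)^r\tfrac12\sigma_{23}Y_r,$$
and $(d^2)^*Z$ is the sum of these two. ∎

A map from a closed oriented surface $M$ to $T_4(K)$ consists of maps $f_k\colon M\times\Sigma_k\to K_k$. Call it *generic* if $f_3$ misses every $Y_r$ and $f_4$ is transverse to every $A_r$ and $B_r$. Smoothness is required only near the preimages. By Lemma 4, $f_4(M\times\partial\Sigma_4)$ then misses $Z$, so the weighted intersection number $f_4\cdot Z$ is defined.

**Proposition 5.** *There is a homomorphism $V\colon H_2(T_4(K))\to\mathbb Q$ whose value on a generic map is $f_4\cdot Z$.*

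*Proof.* Every map is homotopic to a generic one. The domain of $f_3$ has dimension 5, and its boundary already misses the $Y_r$. So we can push $f_3$ off the $Y_r$ relative to the boundary, extend this homotopy to $f_4$, and then perturb $f_4$ relative to its boundary.

Since $H_2$ is the oriented bordism group of surfaces, it remains to show that $f_4\cdot Z=0$ when a generic map extends over a compact oriented 3-manifold $Q$ with $\partial Q=M$. Make $f_3$ transverse to the $Y_r$ relative to $\partial(Q\times\Sigma_3)$, and extend the homotopy to $f_4$ relative to $M\times\Sigma_4$. The boundary of $Q\times\Sigma_4$ has intersection number zero with $Z$. Hence
$$f_4|_{M\times\Sigma_4}\cdot Z=\pm\, f_3|_{Q\times\Sigma_3}\cdot\sum_i(-1)^i(d^i)^*Z=0.\qquad∎$$

## 4. The computation

A *crossing* of a path $\gamma\in P$ with *label* $g\ne1$ is a pair of times $s<s'$ with $\overline{\gamma(s)}=g\,\overline{\gamma(s')}$. It is *descending* if $\gamma(s)$ is higher than $\gamma(s')$. For families of paths:

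- $A_r$ records two descending crossings, one after the other, labelled $g_r$ and $g_{r+1}$;
- $B_r$ records a crossing labelled $g_{r+1}$, nested inside a descending crossing labelled $c$;
- $Y_r$ requires crossings with all three labels $g_r$, $g_{r+1}$ and $c$.

We put unknotted barbells in the following position. The cuffs are small round spheres in $H\times\{\frac12\}$. The bar has embedded shadow, which is possible because $\dim H=3$. At each piercing $\nu_i$, the shadow of the bar enters and leaves the shadow of $S_i$ transversely. The bar is above the cuff at one of these two points and below it at the other. The shadows meet nowhere else, except at the ends of the bar.

In the tori of Proposition 3, the vertical segments and the retraced segments give no crossings, because the label would be $1$. So crossings occur only when a loop $\ell_i(\theta)$ passes under or over the bar at a piercing.

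Now let $m=2$, so that $\pi=\langle t,u\rangle$. For $i,j\ge1$, put
$$g_0=t^i,\qquad g_1=u^j,\qquad c=t^iu^j,$$
and define $g_r$ for all $r\in\mathbb Z$ by (1). Then $g_{r+2}=c^{-1}g_rc$. The $g_r$ are distinct, since $t^i$ and $u^j$ are not conjugate and neither commutes with a nonzero power of $c$. Let $V_{i,j}$ be the resulting count.

**Proposition 6.** *$V_{i,j}(\mathrm{sc}\,\beta_{a,b})$ equals $\pm1$ if $(i,j)=(a,b)$, and $0$ otherwise.*

*Proof.* Place $S_1$ on the $t$-side of $\Delta$ and $S_2$ on the $u$-side. The bar $t^a\nu_1t\nu_2u^b$ then crosses $\Delta$ once, just before $\nu_2$. By Proposition 3, the scan is $\pm(L_1L_2+L_2L_1)$.

The lasso $L_1$ passes the piercing $\nu_1$ on its way out and again on its way back. As $\theta$ goes round the circle, it has exactly two descending crossings. In one, the outgoing strand is above $\ell_1(\theta)$. In the other, $\ell_1(\theta)$ is above the returning strand. Both are transverse. Their labels are $t^a$ and $t^{-a}$ in some order, because the bar travels along $t^a$ between $S_1$ and $\nu_1$. Likewise $L_2$ has exactly two descending crossings, labelled $u^b$ and $u^{-b}$.

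Every label in either torus lies in $\{t^{\pm a},u^{\pm b}\}$. None equals $c$, so the tori miss all $B_r$ and $Y_r$. If two such labels have product $t^iu^j$, they are $t^i$ and $u^j$ in that order, and $(i,j)=(a,b)$. So only $A_0$ can be met, only in this case, and only by the torus $L_1L_2$.

That torus meets $A_0$ in exactly one point: the descending $t^a$-crossing of $L_1$ together with the descending $u^b$-crossing of $L_2$. The intersection is transverse, since the two crossings are transverse and depend on separate variables. ∎

This already proves that the $\beta_{a,b}$ are linearly independent in $\mathcal M_2/\mathcal M_1^2$. Indeed, diffeomorphisms of the summands fix $\Delta$, so their scans are zero.

**Proof of Theorem 1(c).** Let $\beta,\beta'$ be two of the $\beta_{a,b}$. Suppose $\phi_\tau\colon\Delta\to X$ is a path of proper topological embeddings, fixed on $\partial\Delta$, with $\phi_0=\beta|_\Delta$ and $\phi_1(\Delta)=\beta'(\Delta)$. After attaching an external collar and using it as $U$, we may assume that every $\phi_\tau$ fixes $\Delta\cap U$.

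The map $\phi_1$ is homotopic to $\beta'|_\Delta$, relative to $\Delta\cap U$, inside the ball $\beta'(\Delta)$. Throughout both deformations the image of each $\gamma_w$ lies in an embedded ball, so it lifts to $P$. Thus $\mathrm{sc}\,\beta=\mathrm{sc}\,\beta'$ in $H_2(P)$. By Proposition 6, $\beta$ and $\beta'$ have the same indices. ∎

## 5. The invariant $W_3$

**Configuration spaces.** We use an elementary variant of Sinha's model [Si]. A point of $C_n$ is a point of $K_n$ together with vectors $v_1,\dots,v_n\in S^3$. We let $v_0=v_{n+1}$ point vertically upwards, and we require:

- each $x_i$ is an interior point of $\widetilde X$ or one of $x_\pm$;
- $x_i=x_j$ implies $v_i=v_j$, for $0\le i<j\le n+1$.

For $i<j$, let $\rho_{ij}\in S^3$ be the direction from the image of $x_i$ in $X\subset\mathbb R^4$ to that of $x_j$. If $x_i=x_j$, put $\rho_{ij}=v_i$. Give $C_n$ the coarsest topology in which all $x_i$, $v_i$ and $\rho_{ij}$ are continuous.

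Repeating and forgetting points make $C_\bullet$ a cosimplicial space. Define $T_n(C)$ as in §3. Recording points and unit tangents along an arc, and then forgetting the tangents, gives maps
$$E\to T_n(C)\to T_n(K).$$

The part of $C_n$ where $x_0,\dots,x_{n+1}$ are distinct is the universal cover of $\mathrm{Conf}_n(\operatorname{int}X)\times(S^3)^n$. Any compact family in $C_n$ is pushed into this part, for all small $\varepsilon>0$, by the homotopy
$$x_i\mapsto x_i+\varepsilon\,\bigl(i-(n+1)z_i\bigr)\,v_i .$$
To check this, note that the formula fixes $x_0$ and $x_{n+1}$ and moves any other point at $x_\pm$ inwards. Near a configuration with $x_i=x_j$ and $v_i=v$, the new difference $x_j-x_i$ is a nonnegative multiple of a vector close to $v$, plus $\varepsilon$ times a vector close to $(j-i)v$. So it is nonzero for $\varepsilon>0$, and $\rho_{ij}$ varies continuously.

Hence $C_n$ is weakly equivalent to the universal cover of $C_n'[X]$, and the cofaces $C_2\to C_3$ induce the four facet maps. In particular $C_1\simeq S^3$. Also $C_2\simeq(\bigvee S^3)\times(S^3)^2$, since $\operatorname{int}\widetilde X$ is contractible and the complement of an orbit is homotopy equivalent to a wedge of 3-spheres. So $\pi_4C_1$ and $\pi_4C_2$ are torsion.

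**Proof of Theorem 1(a).** For the rest of this section, tensor all homotopy groups with $\mathbb Q$. Write $T_n=T_n(C)$ and $\partial=\sum_i(-1)^id^i_*$.

The space $T_0$ is a point. Since $f_{n-1}$ prescribes $f_n$ exactly on $\partial\Sigma_n$, the map $T_n\to T_{n-1}$ is a fibration with fibre $\Omega^nC_n$. This gives exact sequences
$$\pi_{k+1}T_{n-1}\to\pi_{n+k}C_n\to\pi_kT_n\to\pi_kT_{n-1}\to\pi_{n+k-1}C_n.\tag{2}$$
On classes coming from $\pi_*C_{n-1}$, the connecting maps are $\pm\partial$, by the homotopy addition theorem.

The map $\partial\colon\pi_3C_1\to\pi_3C_2$ is injective. Indeed, on the sphere of vectors at an interior point, $\rho_{12}d^1$ is the identity, while $\rho_{12}d^0$ and $\rho_{12}d^2$ are constant. Since $\pi_4C_2=0$, (2) gives $\pi_2T_2=0$. Since $\pi_3T_1=\pi_4C_1=0$, the map $\pi_5C_2\to\pi_3T_2$ is onto. Therefore
$$\pi_2T_3\cong\pi_5C_3/\partial(\pi_5C_2).\tag{3}$$
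As $\partial(\pi_5C_2)\subset R$, we obtain homomorphisms
$$w_3\colon\pi_2E\to\pi_2T_3\to\pi_5C_3/R,\qquad W_3=w_3\circ\mathrm{sc}.\qquad∎$$

Concretely, (3) says the following. Take a multiple of the family that is null-homotopic in $T_2$. Attach this null-homotopy to the four facets of the three-point map to obtain a 5-sphere, and divide by the multiple. This is the definition of $(W_3)_m$ in [N1, §3.2].

**Lemma 7.** *If $\alpha\in\pi_2E$ and $w_3(\alpha)=0$, then every count $V$ from §3 vanishes on $\alpha$.*

*Proof.* Using (3), represent the image of $\alpha$ in $\pi_2T_3$ by $\zeta\in\pi_5C_3$. By hypothesis $\zeta\in R$. The class lifts to $\pi_2T_4$, so $\partial\zeta=0$ by (2).

The normalization theorem says that in any cosimplicial vector space $G^\bullet$, the subspaces $J^n=\sum_{i<n}d^iG^{n-1}$ form an acyclic subcomplex for $\partial$. (This is the dual of [We, Theorem 8.3.8].) Take $G^n=\pi_5C_n$. Then $R=J^3+\partial G^2$, so every cocycle in $R$ is a coboundary. Thus $\alpha$ maps to zero in $\pi_2T_3$. By (2), its image in $\pi_2T_4$ comes from $\pi_6C_4$.

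A nonzero multiple of this image is therefore represented by the constant family $\gamma_0$ with a 6-sphere added to $f_4$. The arc $\gamma_0$ has no crossings, so the value of $V$ is the intersection number of a map $S^6\to K_4$ with $Z$.

Now $Z$ is a locally finite linear combination of transverse intersections of two closed, cooriented submanifolds of codimension 3. Each of these has the form $\{\bar x_i=g\bar x_j,\ \sigma_{ij}=\epsilon\}$ with $\epsilon\in\{1,-1\}$. So the intersection number is a combination of cup products of classes in $H^3(S^6)=0$, and it vanishes. ∎

**Proof of Theorem 1(b).** The scan, and hence $W_3$, vanishes on $\mathcal M_1^2$. Suppose that $\sum n_{a,b}W_3(\beta_{a,b})=0$. Apply Lemma 7 to $\alpha=\sum n_{a,b}\,\mathrm{sc}(\beta_{a,b})$. By Proposition 6, $0=V_{i,j}(\alpha)=\pm n_{i,j}$ for all $i,j$. ∎

## 6. A further application: $S^1\times D^3$

Let $m=1$ and $\Delta=\mathrm{pt}\times D^3$. Let $\vartheta_{p,q}$ be the barbell diffeomorphism with word $\nu_2t^{-q}\nu_1t^{-(p-q)}$. In the notation of [N1], it is $\theta_{p+1}(e_p,e_q)$.

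**Theorem 8.** *The elements $W_3(\vartheta_{p,q})$ with $q<p<2q$ are linearly independent.*

These barbells are the $\theta_k(e_{k-1},e_{k-l})$ with $l\ge2$ and $k\ge2l$. They include the Budney–Gabai barbells $\delta_k$ for $k\ge4$, and all the barbells in Theorem C of [N1].

*Proof.* Suppose there is a nontrivial relation. Choose a term $\vartheta_{i,j}$ with nonzero coefficient and with $i$ minimal. Let $V$ be the count indexed by $\mathbb Z/2$ with $g_0=t^{i-j}$, $g_1=t^j$ and $c=t^i$. By Lemma 7, it suffices to show that for $p\ge i$, the value $V(\mathrm{sc}\,\vartheta_{p,q})$ is nonzero exactly when $(p,q)=(i,j)$.

The bar meets $\Delta$ in $p$ points. They all have the same sign and all come after $\nu_2$. In the tori of Proposition 3, only two labels have positive exponent:

- $t^p$, for a passage through $\nu_2$ followed later by $\ell_2$;
- $t^q$, for $\ell_1$ followed later by a passage through $\nu_1$.

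The tori miss $Y_r$, which needs three distinct positive exponents. They miss $A_r$, which needs two distinct positive exponents smaller than $i\le p$. Meeting $B_r$ requires $p=i$ and $q\in\{j,i-j\}$. Since $q>p/2$, this means $(p,q)=(i,j)$ and $r=0$.

In that case, the four times must occur at $\nu_2,\ell_1,\nu_1,\ell_2$, in this order. This is impossible in $L_2^yL_1^y$. In $L_1^yL_2^y$ the path passes $\nu_2$ exactly once before $\ell_1$, and it passes $\nu_1$ exactly once between $\ell_1$ and $\ell_2$.

Exactly one of the two crossings at this passage through $\nu_2$ is descending. The two crossings at the passage through $\nu_1$ have opposite intersection signs, since the shadow of the bar enters the sphere at one and leaves it at the other. They also have opposite weights $\frac12\sigma_{23}$. So the torus contributes $\pm(\frac12+\frac12)$.

The local picture at the four times does not depend on $y$, so neither does this sign. Hence $V(\mathrm{sc}\,\vartheta_{i,j})=\pm i\ne0$. ∎
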